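\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Transport Depth for Functional Data:\\ Central Regions with Exact Coverage and Nearly Minimal Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We introduce `transport depth' (TD) for functional data. Its central regions are the bands that minimize mean width plus a multiple of the expected largest exceedance. We prove that they play for curves the role that quantile intervals play for numbers. Specifically: a) they are nested and have exactly the nominal simultaneous coverage, under a condition that admits even Brownian motion; b) for every Gaussian process, the suitably scaled 95\% region is at most 22\% wider than the narrowest band with that coverage, while the extremal depth region can be wider by an arbitrarily large factor; c) the sample regions have distribution-free coverage in finite samples without data splitting, and they converge without smoothness or entropy assumptions; and d) in the basic one-sided problem, the criterion is the only convex location score that always gives exact joint coverage and is affine in the covered observations. We also treat contamination and bootstrap confidence bands.

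\medskip
\noindent\emph{Keywords:} data depth, central regions, simultaneous bands, optimal transport, conformal prediction
\end{abstract}

\section{Introduction}

An interval between two quantiles has a known probability, shrinks as that probability decreases, and minimizes a convex loss (Winkler 1972; Koenker and Bassett 1978). Its sample version covers a new observation with a probability that does not depend on the distribution. Data depth aims to provide regions of this kind for more complex data. For curves, the regions that can be plotted and interpreted are bands. The integrated depth of Fraiman and Muniz (2001) and the modified band depth of L\'opez-Pintado and Romo (2009) do not have bands as level sets, and several other depths vanish almost surely for standard processes (Chakraborty and Chaudhuri 2014).

Narisetty and Nair (2016) designed extremal depth (ED) to give bands with exact simultaneous coverage. Closely related envelopes are used in spatial statistics (Myllym\"aki et al.\ 2017). Three difficulties remain. First, an ED region essentially lies between two pointwise quantile curves, so its shape ignores dependence. This can make it far too wide, and for Brownian motion every such band has probability zero. Second, the sample ED region carries no coverage guarantee for a new curve. Third, the convergence theorem of Narisetty and Nair assumes a uniform law of large numbers over convex sets.

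Other approaches address parts of the problem. Split conformal bands (Lei, Rinaldo and Wasserman 2015; Diquigiovanni, Fontana and Vantini 2022) calibrate a chosen shape on held-out data. Liebl and Reimherr (2023) and Bastian (2026) let the critical value vary over the domain, using a Gaussian approximation. Korpela, Puolam\"aki and Gionis (2014) and Tatti (2021) study the NP-hard problem of finding the smallest envelope of a given number of sample curves; Tatti obtains nested envelopes from a penalized version. Monge--Kantorovich depth (Chernozhukov et al.\ 2017; Hallin et al.\ 2021; Gonz\'alez-Sanz, Hallin and Sen 2023) gives regions of exact probability, but they need not be bands, or even convex.

In this paper we define central regions by minimizing a single convex score, and show that:
\begin{itemize}
\item they are nested bands with exact coverage (Theorem \ref{t:pop});
\item natural requirements leave no other choice of score (Theorem \ref{t:char});
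\item their width is within an explicit factor of the optimum, uniformly over Gaussian processes (Theorem \ref{t:width}); and
\item the sample regions are valid for every distribution and converge under a first moment assumption (Theorems \ref{t:valid} and \ref{t:cons}).
\end{itemize}
To our knowledge no earlier depth combines these properties. Several of the tools are classical. A hinge penalty controls the fraction of violations in the work of Rockafellar and Uryasev (2000) and Sch\"olkopf et al.\ (2000), and it is used in scenario optimization (Garatti and Campi 2022). Our order arguments follow Topkis (1978). The dual of our problem is a partial version of a functional of Fernique (1976).

Section 2 defines TD and Section 3 gives its population properties. Section 4 concerns width, Section 5 sample regions, and Section 6 confidence bands. All proofs are in the Appendix.

\section{Transport Depth}

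\subsection{A Score for Bands}

Let $\T$ be a compact metric space, such as an interval or a finite grid, and let $\mu$ be a probability measure on $\T$ with full support. Let $X$ be a random element of $C(\T)$ with law $P$. Unless we say otherwise, $\E\|X\|<\infty$, where $\|\cdot\|$ is the supremum norm.

A \emph{band} $B=[l,h]$ is given by an upper semicontinuous $l:\T\to[-\infty,\infty)$ and a lower semicontinuous $h:\T\to(-\infty,\infty]$. It contains the continuous curves $x$ with $l\le x\le h$ everywhere, and its \emph{width} is $W(B)=\int(h-l)\,d\mu$. Semicontinuity costs nothing: passing to semicontinuous envelopes keeps the same curves and does not increase the width.

Fix a continuous scale function $a>0$ and put $\bar a=\int a\,d\mu$. For $0<\alpha<1$, the \emph{score} of $B$ at a curve $x$ is
\begin{equation}\label{score}
\frac{W(B)}{2\bar a}+\frac1\alpha\,\max_{t\in\T}\frac{\max\{x(t)-h(t),\ l(t)-x(t),\ 0\}}{a(t)} .
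\end{equation}
When $\T$ is one point, this is proportional to Winkler's interval score, which is minimized by the interval between the $\alpha/2$ and $1-\alpha/2$ quantiles.

It is convenient to treat the two boundaries as one. On $S=\T\times\{-1,1\}$ define
\[
Y(t,\pm1)=\pm\frac{X(t)}{a(t)},\qquad u(t,1)=\frac{h(t)}{a(t)},\qquad u(t,-1)=-\frac{l(t)}{a(t)} .
\]
Let $\nu$ be the probability measure equal to $a\,d\mu/(2\bar a)$ on each copy of $\T$, so that $\int u\,d\nu=W(B)/(2\bar a)$. Let $\U$ be the set of lower semicontinuous $u:S\to(-\infty,\infty]$ with $\int u\,d\nu<\infty$. For $u\in\U$ and $y\in C(S)$ write
\[
m_u(y)=\max_{s\in S}\{y(s)-u(s)\},\qquad e_u(y)=\max\{m_u(y),0\}.
\]
Then $X\in B$ if and only if $e_u(Y)=0$, and $\alpha$ times the expected score is
\begin{equation}\label{J}
J_\alpha(u)=\alpha\int u\,d\nu+\E\,e_u(Y).
\end{equation}

\subsection{Definition of Transport Depth}

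We will see that $J_\alpha$ has a pointwise largest minimizer $u_\alpha$ in $\U$. The corresponding band $B_\alpha$ is the \emph{TD central region} with nominal coverage $1-\alpha$. The \emph{transport depth} of a curve $x$ is
\[
TD(x,P)=\sup\{\alpha\in(0,1):x\in B_\alpha\},\qquad \sup\emptyset=0 .
\]

The name comes from linear programming duality. For $n$ curves on a grid and $\alpha=k/n$, the dual of minimizing $nJ_\alpha$ is the transportation problem
\[
\max\sum_{i,s}\pi_{is}Y_i(s)\quad\text{subject to}\quad \pi_{is}\ge0,\quad \sum_i\pi_{is}=k\nu(\{s\}),\quad \sum_s\pi_{is}\le1 .
\]
Each location must be supplied with its share of $k$ extreme curves, and the boundary $u$ consists of the prices at the locations. No curve can be used more than once in total, so a curve that is extreme in many places is counted only once. This is how dependence enters the shape of the band.

\section{TD for Population Distributions and Its Properties}

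\subsection{Exact Coverage and Non-Degeneracy}

Exact coverage of a quantile interval requires the absence of atoms. The analogous requirement for curves is that they almost never touch a fixed boundary without crossing it.

\begin{condition}\label{c:tan}
There is an open set $\T_0$ with $\mu(\T_0)=1$ such that, for each compact $K\subset\T_0$ and each lower semicontinuous $f:K\to(-\infty,\infty]$, neither $\max_K(X-f)$ nor $\max_K(-X-f)$ has an atom at zero.
\end{condition}

On a finite grid, continuous marginals suffice. The next result covers Brownian motion, the Brownian bridge and their monotone transformations.

\begin{prop}\label{p:ex}
Condition \ref{c:tan} holds if $X(t)=g(t,G(t))$, where $G$ is a continuous Gaussian process whose variance is positive $\mu$-almost everywhere, and $g$ is continuous and strictly increasing in its second argument.
\end{prop}

\begin{theorem}\label{t:pop}
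\begin{enumerate}
\item[(a)] For each $\alpha\in(0,1)$, $J_\alpha$ has a largest minimizer $u_\alpha$. If $\alpha<\beta$, then $u_\beta\le u_\alpha$ everywhere, so $B_\beta\subset B_\alpha$.
\item[(b)] Every minimizer $u$ satisfies $\PP\{m_u(Y)>0\}\le\alpha\le\PP\{m_u(Y)\ge0\}$. In particular, $P(B_\alpha)\ge1-\alpha$.
\item[(c)] Under Condition \ref{c:tan}, $P(B_\alpha)=1-\alpha$ for all $\alpha$, and $TD(X,P)$ is uniform on $[0,1]$.
\item[(d)] Suppose in addition that $Y-u_\alpha$ almost surely has a unique maximizer $s^*$ when $X\notin B_\alpha$. Then the conditional law of $s^*$ given $X\notin B_\alpha$ is $\nu$.
\end{enumerate}
\end{theorem}

Part (d) says that the worst violations are spread over the domain and over the two sides in prescribed proportions. It generalizes the equal tails of a quantile interval.

The moment assumption is not needed to obtain nested bands with exact coverage. One can apply the construction to $\arctan X$, which inherits Condition \ref{c:tan}, and transform the bands back.

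\subsection{Uniqueness of the Score}

A band is an upper boundary for $(X,-X)$, so the basic problem is to find an upper boundary $u\in\R^d$ for a random vector $Y$. Suppose we do this by minimizing $\E\rho(Y-u)$. For a quantile, the covered observations enter the estimating equation only through their number. The corresponding requirement here is that $\rho$ be affine on the negative orthant.

\begin{theorem}\label{t:char}
Fix $\alpha\in(0,1)$. Let $\rho:\R^d\to\R$ be convex, tend to infinity at infinity, and be affine on $(-\infty,0]^d$. The following are equivalent.
\begin{enumerate}
\item[(i)] Whenever $Y$ has a bounded density with compact support, each minimizer $u$ of $\E\rho(Y-u)$ satisfies $\PP(Y_j\le u_j\text{ for all }j)=1-\alpha$.
\item[(ii)] There are a constant $c$, scales $a_j>0$ and weights $\nu_j>0$ with sum one such that
\[
\rho(z)=c+\max\{0,z_1/a_1,\dots,z_d/a_d\}-\alpha\sum_{j=1}^d\nu_jz_j/a_j .
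\]
\end{enumerate}
\end{theorem}

Up to a term free of $u$, (ii) gives the criterion \eqref{J} for the rescaled vector. Thus only the scales and weights are left to choose. The proof uses Osband's principle from forecast evaluation (Osband 1985; Fissler and Ziegel 2016). Asking instead for a score that selects the narrowest region is too much, already for intervals (Fissler et al.\ 2021).

\subsection{Resistance to Contamination}

A small fraction of arbitrary curves can push the boundary outward substantially only on a small part of the domain.

\begin{prop}\label{p:rob}
Let $v_\alpha$ be the TD boundary for $(1-\varepsilon)P+\varepsilon H$, where $H$ is any law with a finite first moment. If $0<\beta<\alpha<1$, then
\[
\nu\{s:v_\alpha(s)>u_\beta(s)\}\le\frac{\varepsilon}{\alpha-(1-\varepsilon)\beta}.
\]
\end{prop}

\section{Width of Central Regions}

\subsection{Comparison with the Narrowest Band}

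Let $W^*_\alpha$ be the infimum of $W(B)$ over all bands with $P(B)\ge1-\alpha$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function, $z_\alpha=\Phi^{-1}(1-\alpha)$, and $\kappa_\alpha=\phi(z_\alpha)/\alpha-z_\alpha$.

\begin{theorem}\label{t:width}
Let $X$ be any continuous Gaussian process, with standard deviation $\sigma(t)$. Take $a=\sigma+\delta$, where $\delta\ge0$ is such that $a>0$. Then
\[
W(B_\alpha)\ \le\ W^*_\alpha+2\kappa_\alpha\Big(\int\sigma\,d\mu+\delta\Big)\ \le\ \Big(1+\frac{\kappa_\alpha}{z_{\alpha/2}}\Big)W^*_\alpha+2\kappa_\alpha\delta .
\]
\end{theorem}

The factor is less than $1.29$, $1.22$ and $1.14$ for coverages of 90\%, 95\% and 99\%, respectively. It does not depend on the domain or the covariance. If $\sigma$ vanishes somewhere, $\delta$ can be taken arbitrarily small. The first inequality also shows that, for $\delta=0$, the ratio $W(B_\alpha)/W^*_\alpha$ tends to one as $W_\alpha^*/\int\sigma\,d\mu\to\infty$. This is the regime of severe multiplicity.

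\subsection{Comparison with Extremal Depth}

No such bound holds for ED. Let $X(t)=G(t+\eta)$ on $[0,1]$, where $G$ is Brownian motion, $0<\eta<1$, and $\mu$ is Lebesgue measure. By Corollary 1 of Narisetty and Nair (2016), the 95\% ED region has boundaries $\pm w_\eta\sqrt{t+\eta}$, where $w_\eta$ is the 95\% quantile of $\max_{[\eta,1+\eta]}|G(t)|/\sqrt t$. By the law of the iterated logarithm, $w_\eta\to\infty$ as $\eta\to0$, so the ED width diverges. On the other hand, a band of constant width based on $\max_{[0,2]}|G|$ shows that $W^*_{0.05}$ stays bounded. By Theorem \ref{t:width}, so does the TD width.

\section{Sample Central Regions}

\subsection{Finite-Sample Coverage}

Let $X_1,\dots,X_n$ be observed, with $a$ and $\mu$ fixed in advance. Put $k=\lfloor\alpha(n+1)\rfloor$ and assume $1\le k\le n-2$. Let $\hat u$ be the largest minimizer of
\begin{equation}\label{emp}
k\int u\,d\nu+\sum_{i=1}^n e_u(Y_i),
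\end{equation}
which is the TD boundary of the empirical law at level $k/n$. Let $\hat u_{-i}$ be the largest minimizer when the $i$th term is left out and $k$ is unchanged. Put $R_i=e_{\hat u_{-i}}(Y_i)$, and let $\hat c$ be the $k$th largest of $R_1,\dots,R_n$. The \emph{sample TD region} $\hat B$ is the band with boundary $\hat u+\hat c$. A correction is unavoidable: the envelope of finitely many Brownian paths contains a new path with probability zero.

\begin{theorem}\label{t:valid}
If $X_1,\dots,X_{n+1}$ are exchangeable continuous curves, then
\[
\PP(X_{n+1}\in\hat B)\ge1-\frac{k}{n+1}\ge1-\alpha .
\]
No moment or regularity condition is required.
\end{theorem}

For a general fitting method the ordinary jackknife has no coverage guarantee, and the jackknife+ guarantees only $1-2\alpha$ (Barber et al.\ 2021). The reason for the stronger conclusion here is that adding a curve to \eqref{emp} can never narrow the band at any point.

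\subsection{Convergence of Sample Regions}

As with quantiles, convergence needs a form of uniqueness. Call $\alpha$ \emph{regular} if all minimizers of $J_\alpha$ have the same integral.

\begin{prop}\label{p:reg}
All but countably many levels are regular. If the support of $P$ is convex, as it is for Gaussian laws, every level is regular.
\end{prop}

\begin{theorem}\label{t:cons}
Let the $X_i$ be independent with law $P$, and let $\alpha$ be regular. Then $\int|\hat u-u_\alpha|\,d\nu\to0$ almost surely and $\hat c\to0$ in probability. Hence $W(\hat B)\to W(B_\alpha)$ in probability. Under Condition \ref{c:tan}, also
\[
P(\hat B)\to1-\alpha\quad\text{and}\quad P(\hat B\,\triangle\,B_\alpha)\to0\quad\text{in probability}.
\]
\end{theorem}

Together with Theorems \ref{t:width} and \ref{t:valid}, this gives a band that is valid for every law and, for Gaussian data and a suitable scale, asymptotically within 22\% of the narrowest 95\% band. The score converges at a polynomial rate under mild smoothness.

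\begin{prop}\label{p:rate}
Let the $X_i$ be independent with law $P$, and put $\beta=k/n$. Partition $\T$ into $d$ Borel sets, and let $\omega$ be the largest oscillation of $X/a$ over these sets. With a universal constant $C$,
\[
\E J_\beta(\hat u)-\min_\U J_\beta\ \le\ \E\,\omega+C\big(d\,\E\|X/a\|^2/n\big)^{1/2}.
\]
\end{prop}

On a grid of $d$ points we can take $\omega=0$. On $[0,1]$, if $X/a$ has a square integrable $\gamma$-H\"older norm, the bound is $O(n^{-\gamma/(2\gamma+1)})$.

\section{Simultaneous Inference}

TD regions can be applied to bootstrap replicates, in the way Narisetty and Nair (2016) applied ED regions. Let $d_1$ denote the Wasserstein distance of order one for the supremum norm.

\begin{cor}\label{c:boot}
Suppose $r_n(\hat\theta_n-\theta)$ converges in distribution in $C(\T)$ to a Gaussian law $P$ with everywhere positive variance. Let $P_n^*$ be random laws with $d_1(P_n^*,P)\to0$ in probability, and let $[l_n,h_n]$ be the TD region of $P_n^*$ at level $\alpha$. Then
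\[
\PP\big(\hat\theta_n-h_n/r_n\le\theta\le\hat\theta_n-l_n/r_n\text{ on }\T\big)\to1-\alpha,
\]
and $W([l_n,h_n])\to W(B_\alpha)$ in probability.
\end{cor}

By Theorem \ref{t:width}, these confidence bands are asymptotically nearly as narrow as the best band of any fixed shape.

\section{Concluding Remarks}

One convex criterion yields nested bands with exact coverage, nearly minimal width and distribution-free sample versions. ED keeps two advantages. It is invariant under nonlinear pointwise transformations, whereas width, and therefore TD, depends on the scale of measurement. ED also discards a curve with a narrow spike, whereas Proposition \ref{p:rob} limits only the measure of the set on which a TD boundary is displaced.

We do not claim that the constant in Theorem \ref{t:width} or the rate in Proposition \ref{p:rate} is sharp. Theorem \ref{t:valid} requires that $a$ be chosen independently of the sample. Since \eqref{score} is a convex loss, it can also be used to fit bands that depend on covariates, which we have not studied here.

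\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Barber, R. F., Cand\`es, E. J., Ramdas, A. and Tibshirani, R. J. (2021). Predictive inference with the jackknife+. \emph{Ann. Statist.} 49.

Bastian, P. (2026). Fair confidence bands for rough functional data. arXiv:2612.14908.

Borell, C. (1975). The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30.

Chakraborty, A. and Chaudhuri, P. (2014). On data depth in infinite dimensional spaces. \emph{Ann. Inst. Statist. Math.} 66.

Chernozhukov, V., Galichon, A., Hallin, M. and Henry, M. (2017). Monge--Kantorovich depth, quantiles, ranks and signs. \emph{Ann. Statist.} 45.

Dal Maso, G. (1993). \emph{An Introduction to $\Gamma$-Convergence}. Birkh\"auser.

Diquigiovanni, J., Fontana, M. and Vantini, S. (2022). Conformal prediction bands for multivariate functional data. \emph{J. Multivariate Anal.} 189.

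Fernique, X. (1976). \'Evaluations de processus gaussiens compos\'es. \emph{Lecture Notes in Math.} 526.

Fissler, T., Frongillo, R., Hlavinov\'a, J. and Rudloff, B. (2021). Forecast evaluation of quantiles, prediction intervals, and other set-valued functionals. \emph{Electron. J. Stat.} 15.

Fissler, T. and Ziegel, J. F. (2016). Higher order elicitability and Osband's principle. \emph{Ann. Statist.} 44.

Fraiman, R. and Muniz, G. (2001). Trimmed means for functional data. \emph{Test} 10.

Garatti, S. and Campi, M. C. (2022). Risk and complexity in scenario optimization. \emph{Math. Program.} 191.

Gonz\'alez-Sanz, A., Hallin, M. and Sen, B. (2023). Monotone measure-preserving maps in Hilbert spaces: existence, uniqueness, and stability. Preprint.

Hallin, M., del Barrio, E., Cuesta-Albertos, J. and Matr\'an, C. (2021). Distribution and quantile functions, ranks and signs in dimension $d$. \emph{Ann. Statist.} 49.

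Koenker, R. and Bassett, G. (1978). Regression quantiles. \emph{Econometrica} 46.

Korpela, J., Puolam\"aki, K. and Gionis, A. (2014). Confidence bands for time series data. \emph{Data Min. Knowl. Discov.} 28.

Lei, J., Rinaldo, A. and Wasserman, L. (2015). A conformal prediction approach to explore functional data. \emph{Ann. Math. Artif. Intell.} 74.

Liebl, D. and Reimherr, M. (2023). Fast and fair simultaneous confidence bands for functional parameters. \emph{J. R. Stat. Soc. B} 85.

L\'opez-Pintado, S. and Romo, J. (2009). On the concept of depth for functional data. \emph{J. Amer. Statist. Assoc.} 104.

Myllym\"aki, M., Mrkvi\v{c}ka, T., Grabarnik, P., Seijo, H. and Hahn, U. (2017). Global envelope tests for spatial processes. \emph{J. R. Stat. Soc. B} 79.

Narisetty, N. N. and Nair, V. N. (2016). Extremal depth for functional data and applications. \emph{J. Amer. Statist. Assoc.} 111.

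Osband, K. (1985). \emph{Providing Incentives for Better Cost Forecasting}. Ph.D. thesis, University of California, Berkeley.

Rockafellar, R. T. and Uryasev, S. (2000). Optimization of conditional value-at-risk. \emph{J. Risk} 2.

Sch\"olkopf, B., Smola, A. J., Williamson, R. C. and Bartlett, P. L. (2000). New support vector algorithms. \emph{Neural Comput.} 12.

Tatti, N. (2021). Approximation algorithms for confidence bands for time series. \emph{Proc. ECML PKDD}.

Topkis, D. M. (1978). Minimizing a submodular function on a lattice. \emph{Oper. Res.} 26.

van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Winkler, R. L. (1972). A decision-theoretic approach to interval estimation. \emph{J. Amer. Statist. Assoc.} 67.

Ylvisaker, N. D. (1965). The expected number of zeros of a stationary Gaussian process. \emph{Ann. Math. Statist.} 36.
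\par}

\section*{Appendix}

We identify a law of $X$ with the corresponding law of $Y$. For a finite measure $Q$ on $C(S)$ with a finite first moment, write $Qf=\int f\,dQ$ and $J_{\alpha,Q}(u)=\alpha\int u\,d\nu+Qe_u$. We always assume $0<\alpha<Q(C(S))$, so rescaling reduces to the case of a probability measure. Each $u\in\U$ is bounded below. The functions $m_u$ and $e_u$ are finite, convex and $1$-Lipschitz on $C(S)$. Integrals over $S$ are with respect to $\nu$.

\subsubsection*{Two lemmas:}

The first lemma is a $\Gamma$-convergence argument (Dal Maso 1993), which we give in full.

\begin{lemma}\label{l:lim}
(a) If $J_{\alpha,P}(u_n)\to\inf J_{\alpha,P}$, then there is a minimizer $u$ such that, along a subsequence,
\[
m_{u_n}\to m_u\text{ pointwise on }C(S),\qquad P|e_{u_n}-e_u|\to0,\qquad \int|u_n-u|\to0 .
\]
(b) The hypothesis of (a) holds if $u_n$ minimizes $J_{\alpha_n,P_n}$, where $\alpha_n\to\alpha$ and $d_1(P_n,P)\to0$.
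\end{lemma}

\begin{proof}
(a) If $b=\min u$, then $\int u\ge b$ and $e_u(y)\ge\max\{0,-b-\|y\|\}$. Hence
\begin{equation}\label{coer}
J_{\alpha,P}(u)\ge\max\{\alpha b,\ -(1-\alpha)b-\E\|Y\|\}.
\end{equation}
So the infimum is finite, and the numbers $m_{u_n}(0)=-\min u_n$ are bounded. The $m_{u_n}$ are $1$-Lipschitz on a separable space, so we may pass to a subsequence that converges pointwise to some $m$. Let $N(s,\delta)$ be the open ball in $S$, and define
\[
u(s)=\sup_{\delta>0}\ \liminf_n\ \inf_{N(s,\delta)}u_n .
\]
This function is lower semicontinuous and bounded below, and $u\le\liminf u_n$. By Fatou's lemma, $\int u\le\liminf\int u_n<\infty$. So $u\in\U$.

We claim that $m=m_u$. For all $s$ and $\delta$ we have $m_{u_n}(y)\ge\inf_{N(s,\delta)}y-\inf_{N(s,\delta)}u_n$. Letting $n\to\infty$ and then $\delta\to0$ gives $m(y)\ge y(s)-u(s)$. Conversely, let $s_n$ maximize $y-u_n$, and let $s_n\to s$ along a further subsequence. Along it, $\liminf u_n(s_n)\ge u(s)$, so $m(y)\le y(s)-u(s)$. This proves the claim.

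Dominated convergence now gives $P|e_{u_n}-e_u|\to0$. Thus $J_{\alpha,P}(u)\le\lim J_{\alpha,P}(u_n)$, so $u$ is a minimizer and $\int u_n\to\int u$. Finally, $\int(u-u_n)^+\to0$ by dominated convergence, and therefore $\int|u_n-u|\to0$.

(b) Since $e_v$ is $1$-Lipschitz, $|P_ne_v-Pe_v|\le d_1(P_n,P)$ for all $v\in\U$. The numbers $J_{\alpha_n,P_n}(u_n)\le J_{\alpha_n,P_n}(0)$ are bounded above. With \eqref{coer}, this shows that $\int u_n$ is bounded. So for each $v\in\U$,
\[
J_{\alpha,P}(u_n)=J_{\alpha_n,P_n}(u_n)+o(1)\le J_{\alpha_n,P_n}(v)+o(1)=J_{\alpha,P}(v)+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:ord}
$J_{\alpha,Q}$ has a largest minimizer $u_{\alpha,Q}$. If $\alpha\ge\alpha'$ and $Q\le Q'$ as measures, then $u_{\alpha,Q}\le u_{\alpha',Q'}$ everywhere.
\end{lemma}

\begin{proof}
Minimizers exist by Lemma \ref{l:lim}. Let $u$ minimize $J=J_{\alpha,Q}$ and let $v$ minimize $J'=J_{\alpha',Q'}$. We have $e_{u\wedge v}=\max(e_u,e_v)$ and $e_{u\vee v}\le\min(e_u,e_v)$. Hence $e_{u\vee v}-e_v$ is nonpositive, and it is at most $e_u-e_{u\wedge v}$. Therefore
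\begin{align*}
J'(u\vee v)-J'(v)&=\alpha'\int(u-v)^++Q'(e_{u\vee v}-e_v)\\
&\le\alpha\int(u-v)^++Q(e_u-e_{u\wedge v})=J(u)-J(u\wedge v)\le0 .
\end{align*}
So $u\vee v$ minimizes $J'$.

Taking $J'=J$ shows that the minimizers are closed under finite maxima. Let $\bar u$ be their pointwise supremum. The sets $\{(s,r):r<u(s)\}$ are open in the second countable space $S\times\R$, so $\bar u$ is the supremum of countably many minimizers. It is therefore the limit of an increasing sequence $v_n$ of minimizers. Since $\alpha\int v_n\le\min J$, we have $\bar u\in\U$. Monotone convergence and $e_{\bar u}\le e_{v_n}$ give $J(\bar u)\le\min J$. So $\bar u$ is the largest minimizer. The comparison follows by taking $u=u_{\alpha,Q}$ and $v=u_{\alpha',Q'}$ above.
\end{proof}

The two lemmas show that $e_{u_{\alpha,Q}}(y)$ is lower semicontinuous in $(Q,y)$, and that $\int\varphi\,u_{\alpha,Q}$ is upper semicontinuous in $Q$ for continuous $\varphi\ge0$. This gives the measurability of the sample quantities.

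\subsubsection*{Proof of Proposition \ref{p:ex}:}

We use a conditioning device that goes back to Ylvisaker (1965). Let $\T_0$ be the open set on which $G$ has positive variance. A compact $K\subset\T_0$ is a finite union of compact sets $K_j$, with points $t_j\in K$, such that $\mathrm{Cov}(G(t),G(t_j))>0$ on $K_j$. Regressing on $G(t_j)$ gives $G=G'+cZ$, where $Z$ is standard normal and independent of $G'$, and the function $c$ is positive on $K_j$. Given $G'$, each of $\max_{K_j}(\pm X-f)$ is either identically $-\infty$ or strictly monotone in $Z$. So it vanishes with probability zero. \qed

\subsubsection*{Proof of Theorem \ref{t:pop}:}

Part (a) is Lemma \ref{l:ord}. For (b), let $u$ be a minimizer. As $\varepsilon\downarrow0$, the nonnegative quotients $\{J_\alpha(u+\varepsilon)-J_\alpha(u)\}/\varepsilon$ and $\{J_\alpha(u-\varepsilon)-J_\alpha(u)\}/\varepsilon$ converge to $\alpha-P(m_u>0)$ and $P(m_u\ge0)-\alpha$, respectively.

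For (c), let $u=u_\alpha$ and $S_0=\T_0\times\{-1,1\}$. Let $\varphi$ be continuous with compact support $K\subset S_0$. On the event $\{e_u(Y)=0\}$, Condition \ref{c:tan} gives $\max_K(Y-u)<0$ almost surely. Hence
\begin{equation}\label{flat}
e_{u+\varepsilon\varphi}(Y)=0\ \text{ for all small }|\varepsilon|,\ \text{ almost surely on }\{e_u(Y)=0\}.
\end{equation}
Also $|e_{u+\varepsilon\varphi}-e_u|\le|\varepsilon|\,\|\varphi\|$. If $0\le\varphi\le1$, optimality of $u$ and dominated convergence give
\[
\alpha\int\varphi\le\limsup_{\varepsilon\downarrow0}\varepsilon^{-1}P(e_{u-\varepsilon\varphi}-e_u)\le P(e_u>0).
\]
Letting $\varphi$ increase to the indicator of $S_0$ and using (b), we get $P(e_u>0)=\alpha$. Since $\{TD>\alpha\}\subset B_\alpha\subset\{TD\ge\alpha\}$ for every $\alpha$, the depth is uniform.

For (d), work on $\{e_u(Y)>0\}$. By compactness and upper semicontinuity, the maximizers of $Y-u-\varepsilon\varphi$ converge to $s^*$ as $\varepsilon\to0$. So $e_{u+\varepsilon\varphi}(Y)$ has derivative $-\varphi(s^*)$ at $\varepsilon=0$. With \eqref{flat}, optimality gives $\alpha\int\varphi=\E\{\varphi(s^*);e_u(Y)>0\}$. The conditional law of $s^*$ thus agrees with $\nu$ on $S_0$, and $\nu(S_0)=1$. \qed

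\subsubsection*{Proof of Theorem \ref{t:char}:}

If (ii) holds, perturbing $u$ along $(a_1,\dots,a_d)$ as in Theorem \ref{t:pop}(b) gives (i), because the boundary of an orthant has probability zero.

Assume (i). Put $O=(-\infty,0]^d$, $f=\mathbf 1_{O^c}-\alpha$ and $g=\nabla\rho$. The gradient exists almost everywhere and is locally bounded. Call a bounded measurable function with compact support a test function. If $p$ is a test function that is a density, then $u\mapsto\int\rho(z-u)p(z)\,dz$ is convex, with gradient $-\int gp\,dz$ at zero. So (i) gives, for nonnegative test functions $p$,
\begin{equation}\label{osb}
\int gp\,dz=0\quad\Longrightarrow\quad\int fp\,dz=0 .
\end{equation}

The vectors $\int gp\,dz$ with $p\ge0$ form a convex cone, and this cone is all of $\R^d$. Otherwise some $v\ne0$ would satisfy $v\cdot g\ge0$ almost everywhere. Then $\rho$ would be nondecreasing along $v$ and could not tend to infinity in the direction $-v$.

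Now let $q$ be a signed test function with $\int gq\,dz=0$. Choose $p\ge0$ with $\int gp\,dz=-\int gq^+dz=-\int gq^-dz$. Applying \eqref{osb} to $q^++p$ and to $q^-+p$ gives $\int fq\,dz=0$. A linear functional that vanishes on the common kernel of finitely many others is a linear combination of them. Hence $f=a\cdot g$ almost everywhere for some $a\in\R^d$, and $a\neq0$.

Write $\rho(z)=c-b\cdot z$ on $O$. Since $f=-\alpha$ there, $a\cdot b=\alpha$. The convex function $\psi(z)=\rho(z)-c+b\cdot z$ vanishes on $O$, which has interior points, so $\psi\ge0$. Moreover $a\cdot\nabla\psi=\mathbf 1_{O^c}$ almost everywhere. So for almost every $z$ and all $r\ge0$,
\[
\psi(z-ra)=\psi(z)-\int_0^r\mathbf 1_{O^c}(z-r'a)\,dr' .
\]
If some $a_j\le0$, then for $z_j>0$ the ray $z-ra$ never meets $O$, and $\psi$ becomes negative. So every $a_j$ is positive. The ray then enters $O$ at $r=\max\{0,z_1/a_1,\dots,z_d/a_d\}$, and the display shows that $\psi(z)$ equals this number. By continuity this holds for all $z$. Finally, $\rho(z)\to\infty$ as $z_j\to-\infty$ with the other coordinates zero, so $b_j>0$. Put $\nu_j=a_jb_j/\alpha$. \qed

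\subsubsection*{Proof of Proposition \ref{p:rob}:}

Write $u=u_\beta$ and $v=v_\alpha$, and fix $r>0$. Put
\[
v'=(v-r)\vee(u\wedge v),\qquad u'=u\vee\{(u+r)\wedge v\}.
\]
Both belong to $\U$, and $v-v'=u'-u=\varphi:=\min\{(v-u)^+,r\}$ almost everywhere. Also
\[
e_{v'}\le\min\{e_v+r,\ \max(e_u,e_v)\},\qquad e_{u'}\le\min\{e_u,\ \max(e_u-r,e_v)\}.
\]
In each of the cases $e_u\le e_v$, $e_v<e_u\le e_v+r$ and $e_u>e_v+r$, these bounds give $e_{v'}+e_{u'}\le e_v+e_u$. Optimality of $v$, and then of $u$, now gives
\[
\alpha\int\varphi\le(1-\varepsilon)P(e_{v'}-e_v)+\varepsilon r\le(1-\varepsilon)P(e_u-e_{u'})+\varepsilon r\le(1-\varepsilon)\beta\int\varphi+\varepsilon r .
\]
Divide by $r$ and let $r\downarrow0$. \qed

\subsubsection*{Proof of Theorem \ref{t:width}:}

Let $B=[l,h]$ have finite width and $P(B)\ge1-\alpha$, and let $u\in\U$ be its boundary. Let $H_1$ be the unit ball of the Cameron--Martin space of $X$. The Gaussian isoperimetric inequality (Borell 1975) states that $P(B+rH_1)\ge\Phi(z_\alpha+r)$ for $r\ge0$. Every $g\in H_1$ satisfies $|g|\le\sigma\le a$, so $e_u(Y)\le r$ when $X\in B+rH_1$. Therefore
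\[
\E\,e_u(Y)\le\int_0^\infty\{1-\Phi(z_\alpha+r)\}\,dr=\phi(z_\alpha)-\alpha z_\alpha=\alpha\kappa_\alpha .
\]
It follows that
\[
\alpha\int u_\alpha\le J_\alpha(u_\alpha)\le J_\alpha(u)\le\alpha\int u+\alpha\kappa_\alpha,
\]
that is, $W(B_\alpha)\le W(B)+2\bar a\kappa_\alpha$. Taking the infimum over $B$ proves the first inequality. For each $t$, the interval $[l(t),h(t)]$ contains $X(t)$ with probability at least $1-\alpha$, so its length is at least $2z_{\alpha/2}\sigma(t)$. Thus $W^*_\alpha\ge2z_{\alpha/2}\int\sigma\,d\mu$, which proves the second. \qed

\subsubsection*{Proof of Theorem \ref{t:valid}:}

For $i\le n+1$, let $v_i$ be the largest minimizer of $k\int u+\sum_{j\le n+1,\,j\ne i}e_u(Y_j)$, and put $R_i'=e_{v_i}(Y_i)$. The $R'_i$ are exchangeable, and $v_{n+1}=\hat u$. For $i\le n$, the criterion for $v_i$ is that for $\hat u_{-i}$ with one more curve. Lemma \ref{l:ord} gives $v_i\ge\hat u_{-i}$, so $R_i'\le R_i$.

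Suppose $X_{n+1}\notin\hat B$, so that $R'_{n+1}>\hat c$. Any $i\le n$ with $R'_i\ge R'_{n+1}$ then has $R_i>\hat c$, and there are at most $k-1$ such $i$. So the index $j=n+1$ satisfies $\#\{i\le n+1:R'_i\ge R'_j\}\le k$. At most $k$ indices $j$ can have this property. By exchangeability, the probability that $n+1$ is one of them is at most $k/(n+1)$. \qed

\subsubsection*{Proof of Proposition \ref{p:reg}:}

Let $u$ minimize $J_\alpha$ and let $\beta>\alpha$. Adding the inequalities $J_\alpha(u)\le J_\alpha(u_\beta)$ and $J_\beta(u_\beta)\le J_\beta(u)$ gives $\int u_\beta\le\int u$. Also $\int u\le\int u_\alpha$. So $\alpha$ is regular whenever the monotone function $\beta\mapsto\int u_\beta$ is continuous at $\alpha$.

Now let the support be convex, and put $w=(u+u_\alpha)/2$. We have $e_w\le(e_u+e_{u_\alpha})/2$. Optimality forces equality almost surely, and hence on the whole support by continuity. Adjoin to $S$ a point at which all functions are zero, so that $e_u(y)$ is the maximum of $y-u$ over the enlarged set. For $y$ in the support, the equality shows that a maximizer $s$ of $y-w$ maximizes both $y-u$ and $y-u_\alpha$. So evaluation at $s$ is a common subgradient of $e_u$ and $e_{u_\alpha}$ at $y$.

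Along any segment in the support, these two Lipschitz convex functions therefore have the same derivative almost everywhere. Hence $e_u-e_{u_\alpha}$ is constant on the support. By Theorem \ref{t:pop}(b), $e_u$ vanishes at some point of the support, and so does $e_{u_\alpha}\le e_u$. Thus $Pe_u=Pe_{u_\alpha}$, and $\int u=\int u_\alpha$. \qed

\subsubsection*{Proof of Theorem \ref{t:cons}:}

Write $e=e_{u_\alpha}$. Any minimizer $u$ satisfies $u\le u_\alpha$ and $e_u\ge e$. Since $\alpha$ is regular, both inequalities are equalities after integration. So $u=u_\alpha$ almost everywhere and $e_u=e$ almost surely.

The empirical law $P_n$ converges weakly to $P$ almost surely, and its first moment converges by the strong law. Hence $d_1(P_n,P)\to0$ almost surely. Applying Lemma \ref{l:lim} to every subsequence gives
\begin{equation}\label{conv}
\int|\hat u-u_\alpha|\to0,\qquad P|e_{\hat u}-e|\to0\qquad\text{almost surely}.
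\end{equation}
The same holds for $\hat u_{-1}$, which is independent of $Y_1$. So $R_1-e(Y_1)\to0$ in probability. By exchangeability, for each $\eta>0$ the fraction of indices with $|R_i-e(Y_i)|>\eta$ tends to zero in mean.

Next, $P(e>\eta)<\alpha$. Otherwise $J_\alpha(u_\alpha+\eta)-J_\alpha(u_\alpha)=\alpha\eta-P\min(e,\eta)\le0$, contradicting the maximality of $u_\alpha$. The fraction of indices with $R_i>2\eta$ is at most $P(e>\eta)+o_P(1)$, so it is less than $k/n$ with probability tending to one. Hence $\hat c\to0$ in probability.

For every $\eta>0$, Markov's inequality gives
\[
P(\hat B\setminus B_\alpha)\le P(0<e\le\hat c+\eta)+\eta^{-1}P|e_{\hat u}-e| .
\]
By \eqref{conv} and $\hat c\to0$, the left side tends to zero in probability, and so in mean. Under Condition \ref{c:tan}, $P(B_\alpha)=1-\alpha\le\E P(\hat B)$ by Theorems \ref{t:pop} and \ref{t:valid}. It follows that $\E P(B_\alpha\setminus\hat B)\le\E P(\hat B\setminus B_\alpha)\to0$. This proves the remaining claims. \qed

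\subsubsection*{Proof of Proposition \ref{p:rate}:}

Assume that the second moment is finite. The partition of $\T$ gives a partition $S_1,\dots,S_{2d}$ of $S$. Put $\bar y_j=\sup_{S_j}y$ and $\bar e_u(y)=\max_j(\bar y_j-\inf_{S_j}u)^+$. Then $e_u\le\bar e_u\le e_u+\omega$.

The functions $\bar e_u-\bar e_u(0)$, $u\in\U$, have envelope $\|y\|$. The subgraph of each, as a set of pairs $(y,r)$, is the complement of a lower orthant in the $2d+1$ coordinates $(-r,\bar y_1-r,\dots,\bar y_{2d}-r)$. So the subgraphs have VC dimension at most $2d+1$. For a class whose subgraphs have VC dimension $V$ and whose envelope is $F$, the expected supremum of $|P_n-P|$ is at most $C'(VPF^2/n)^{1/2}$ (van der Vaart and Wellner 1996, Theorems 2.6.7 and 2.14.1). Thus $Z=\sup_u|(P_n-P)\bar e_u|$ satisfies $\E Z\le C(d\,\E\|Y\|^2/n)^{1/2}$.

Now $Pe_{\hat u}\le P\bar e_{\hat u}\le P_ne_{\hat u}+P_n\omega+Z$. Since $\hat u$ minimizes $J_{\beta,P_n}$,
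\[
J_{\beta,P}(\hat u)\le J_{\beta,P_n}(\hat u)+P_n\omega+Z\le J_{\beta,P_n}(u_\beta)+P_n\omega+Z .
\]
Take expectations. \qed

\subsubsection*{Proof of Corollary \ref{c:boot}:}

The level is regular by Proposition \ref{p:reg}, so Lemma \ref{l:lim} gives the convergence of the widths. Condition \ref{c:tan} holds with $\T_0=\T$, so $P(m_u=0)=0$ for every $u\in\U$.

Fix $y$ in the support of $P$ with $m_{u_\alpha}(y)\ne0$. Let $y_n\to y$ and $d_1(Q_n,P)\to0$. By Lemma \ref{l:lim}, every limit point of $m_{u_{\alpha,Q_n}}(y_n)$ has the form $m_u(y)$ for a minimizer $u$. By regularity and continuity, $e_u=e_{u_\alpha}$ on the support.

If $m_{u_\alpha}(y)>0$, this gives $m_u(y)>0$. If $m_{u_\alpha}(y)<0$, then $m_u\le0$ on a neighborhood of $y$ in the support, which is an affine space. Were $m_u(y)=0$, convexity would make $m_u$ vanish on a neighborhood of $y$ in the support, contradicting $P(m_u=0)=0$. So $m_u(y)<0$.

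Thus the indicator that $y$ lies in the TD region of $Q$ is continuous at $(P,y)$ for $P$-almost every $y$. Slutsky's lemma and the continuous mapping theorem show that $r_n(\hat\theta_n-\theta)\in[l_n,h_n]$ with probability tending to $P(B_\alpha)=1-\alpha$. \qed

\end{document}
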